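\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{A simple proof of uniqueness of the unbounded component\\ for smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Severo proved that the excursion sets and level sets of a large class of smooth stationary Gaussian fields on $\R^d$ have, at each level, at most one unbounded component almost surely. We give an elementary proof under the same assumptions. The main step of the original argument uses Morse theory and the Kac--Rice formula to control the distant effects of a Cameron--Martin shift. We replace it by the fact that a random variable has at most countably many atoms. Counting ends instead of components also removes the usual distinction between finitely and infinitely many unbounded components.
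\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $f$ is a continuous Gaussian field on $\R^d$ which is centered, stationary and ergodic. Its covariance kernel $\kappa$ and spectral measure $\mu$ are given by
$$\kappa(x)=\E[f(0)f(x)]=\int e^{i\langle x,\xi\rangle}\,d\mu(\xi).$$
We study the unbounded connected components of the \emph{excursion set} $\{f\geq\ell\}$ and of the \emph{level set} $\{f=\ell\}$, for $\ell\in\R$. The basic example is the Bargmann--Fock field, for which $\kappa(x)=e^{-|x|^2/2}$.

Duminil-Copin, Rivera, Rodriguez \& Vanneuville \cite{DRRV23} showed that in dimensions $d\geq3$ the set $\{f=0\}$ has an unbounded component, for the Bargmann--Fock field and for other fields with positive, rapidly decaying correlations. They conjectured that this component is unique. Severo \cite{Sev22} proved the conjecture under the following assumptions.

\begin{enumerate}[I]
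\item\label{a:1} \emph{(Smoothness)} The kernel $\kappa$ is of class $C^8$.
\item\label{a:2} \emph{(Non-degeneracy)} The covariance matrix of $(f(0),\nabla f(0))$ is invertible.
\item\label{a:3} \emph{(Tame spectrum)} On some ball around the origin, $\mu$ has a density bounded below by a positive constant.
\end{enumerate}

Our purpose is to give a simpler proof of his theorem and of its corollary.

\begin{theorem}[\cite{Sev22}]\label{thm:uniq}
Assume \ref{a:1}, \ref{a:2} and \ref{a:3}, and let $\ell\in\R$. Almost surely, $\{f\geq\ell\}$ has at most one unbounded component.
\end{theorem}

\begin{corollary}[\cite{Sev22}]\label{cor:level}
Assume \ref{a:1}, \ref{a:2} and \ref{a:3}, and let $\ell\in\R$. Almost surely, $\{f=\ell\}$ has at most one unbounded component.
\end{corollary}

\begin{remark}
We use assumption \ref{a:1} only to know that $f$ is almost surely $C^2$, see \cite[Appendix A]{NS16}. As in \cite{Sev22}, all levels are covered, including the critical one, while the monochromatic random wave is excluded by assumption \ref{a:3}.
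\end{remark}

The classical proof of uniqueness in percolation has two parts. Newman \& Schulman \cite{NS81} exclude a finite number $k\geq2$ of infinite clusters, and Burton \& Keane \cite{BK89} exclude infinitely many. Both parts modify the configuration in a bounded region only, which is impossible for an analytic field. (For another recent approach to models without such modifications, on the lattice and above criticality, see \cite{PS26}.) Severo's idea is to add to $f$ a non-negative function with compactly supported Fourier transform, which preserves null events by the Cameron--Martin theorem. The difficulty is that this function has unbounded support. His key result, the global equivalence lemma \cite[Lemma 2.2]{Sev22}, states that outside a large ball the shift merges no components, creates none, and makes none unbounded. It is proved by tracing each of these events to a critical point of an interpolating field, inside an annulus or on its boundary, and then counting such points with the Kac--Rice formula in space and time.

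We keep Severo's shifts and the Burton--Keane count, but we need no global equivalence. There are two reasons.

First, we use \emph{two} shifts, $h$ and $h^2$, where $h>0$ tends to $0$ at infinity. The time $t$ at which two given points become connected in $\{f+th>\ell\}$ is almost surely not $0$. Distinct components therefore stay distinct when we add $\varepsilon h$, for a small random $\varepsilon>0$. On the other hand, for large $n$ the function $nh^2$ is as large as we like on a given compact set, and yet it is smaller than $\varepsilon h$ near infinity. So adding $nh^2$ joins two given components without joining them far away. No derivative of $f$ enters this argument.

Second, we apply ergodicity to the \emph{maximal number of ends of a component}, rather than to the number of unbounded components. To increase this quantity it suffices to follow two components, so it does not matter what the shift does to the others, or whether it creates new unbounded ones. A single gluing step then replaces both parts of the classical scheme.

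Apart from the smoothness of $f$, the only theorem on Gaussian fields that we quote is that of Cameron and Martin.

\section{Preliminaries}\label{sec:prelim}

From now on we assume \ref{a:1}--\ref{a:3} and fix $\ell\in\R$. We write $\Lambda_r=(-r,r)^d$ for $r\in\N=\{1,2,\dots\}$. A \emph{box} is a product of $d$ compact intervals, some of which may be points. We work with the open set $\{f>\ell\}$, whose components are path-connected, and return to $\{f\geq\ell\}$ at the end.

The first lemma is well known (see \cite{AW09}, and compare \cite[Lemma 2.1]{Sev22}). We include a direct proof, by the volume comparison that underlies Kac's counting formula.

\begin{lemma}\label{lem:finite}
For every box $Q$, the number $N(Q)$ of components of $\{f>\ell\}\cap Q$ has finite expectation. Moreover, almost surely $\nabla f$ does not vanish on $\{f=\ell\}$.
\end{lemma}

\begin{proof}
Partition $Q$ into its relatively open faces, including its vertices and its relative interior. Each component of $\{f>\ell\}\cap Q$ contains a local maximum of $f|_Q$. This point is a vertex, or a critical point of $f|_F$ for a face $F$ of some dimension $m\geq1$. Fix such a face, let $G$ be the gradient of $f|_F$, and set
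$$M(x)=1+\|DG(x)\|,\qquad S_\eta=\{x\in F:\ |G(x)|\leq\eta M(x)\}.$$
If $G(x_0)=0$, then $|G(x)|\leq|x-x_0|M(x)$ near $x_0$, so for small $\eta$ the set $S_\eta$ contains the ball of $F$ with center $x_0$ and radius $\eta$. Hence $G$ has at most $c_m\liminf_{\eta\to0}\eta^{-m}\mathrm{vol}_m(S_\eta)$ zeros.

Since $\kappa$ is even, its derivatives of odd order vanish at $0$, so $G(x)$ is independent of $(f(x),DG(x))$. It has a bounded density by assumption \ref{a:2}. Thus
$$\P[x\in S_\eta\mid f(x),DG(x)]\leq c\,\eta^mM(x)^m.$$
By Fatou's lemma and stationarity, the expected number of zeros of $G$ is at most $c'\,\E[M(x)^m]<\infty$.

For the second assertion, take $F$ to be an open cube and add the condition $|f(x)-\ell|\leq\eta$ to the definition of $S_\eta$. The same argument bounds the expected number of critical points in $F\cap\{f=\ell\}$ by $c'\lim_{\eta\to0}\E[M(x)^d\,\mathbf 1_{|f(x)-\ell|\leq\eta}]=0$.
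\end{proof}

It follows that, almost surely, for every component $C$ of $\{f>\ell\}$ and every $r\in\N$,
\begin{equation}\label{eq:finite}
C\cap\overline{\Lambda_r}\ \text{ and }\ C\setminus\Lambda_r\ \text{ have finitely many components.}
\end{equation}
For the second set, note that if $C$ meets $\Lambda_r$, then every component of $C\setminus\Lambda_r$ meets $\partial\Lambda_r$, which is a finite union of boxes.

The \emph{Cameron--Martin space} $H$ is the vector space of functions $x\mapsto\E[Zf(x)]$, where $Z$ ranges over the closed linear span of $(f(x))_{x\in\R^d}$ in $L^2(\P)$. The Cameron--Martin theorem \cite[Theorem 14.1]{Jan97} implies that for $u\in H$, the laws of $f$ and $f+u$ are \emph{equivalent}, that is, they have the same null sets. The next lemma is a small variation on \cite[Lemma 2.5]{Sev22}.

\begin{lemma}\label{lem:shift}
There is a continuous function $h:\R^d\to(0,\infty)$, tending to $0$ at infinity, such that for every $t\in\R$ the laws of $f+th$ and $f+th^2$ are equivalent to that of $f$.
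\end{lemma}

\begin{proof}
Let $c,\delta>0$ be such that $d\mu\geq c\,d\xi$ on $\{|\xi|<\delta\}$. Suppose that $u(x)=\int e^{i\langle x,\xi\rangle}v(\xi)\,d\xi$ is real-valued, with $v\in L^2$ supported in this ball. By the Cauchy--Schwarz inequality, for any finite real linear combination,
$$\Big(\sum_ja_ju(x_j)\Big)^2\leq\frac{\|v\|_2^2}{c}\int\Big|\sum_ja_je^{i\langle x_j,\xi\rangle}\Big|^2d\mu(\xi)=\frac{\|v\|_2^2}{c}\,\E\Big[\Big(\sum_ja_jf(x_j)\Big)^2\Big].$$
So $f(x)\mapsto u(x)$ extends to a bounded linear functional, and $u\in H$ by the Riesz representation theorem.

Now let $\varphi\not\equiv0$ be a real Schwartz function with Fourier transform supported in $\{|\xi|<\delta/4\}$, and set $h=\varphi^2*e^{-|\cdot|^2}$. This is a strictly positive Schwartz function, and the Fourier transforms of $h$ and $h^2$ are supported in $\{|\xi|<\delta\}$. Hence $h,h^2\in H$.
\end{proof}

We fix this function $h$. The following observation takes the place of global equivalence. The variable $T$ in its proof is a version of the threshold maps used in \cite{Riv19,MRV23}, with $h$ instead of a constant function.

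\begin{lemma}\label{lem:stable}
Almost surely, for every $r\in\N$, any two distinct components of $\{f>\ell\}\setminus\Lambda_r$ lie in distinct components of $\{f+\varepsilon h>\ell\}\setminus\Lambda_r$ for all small enough $\varepsilon>0$ (depending on $f$, $r$ and the two components).
\end{lemma}

\begin{proof}
Every component contains a rational point, so by countability we may fix $r$ and two rational points $x,y\notin\Lambda_r$. For a continuous function $u$, let
$$T(u)=\inf\big\{t\in\R:\ x\text{ and }y\text{ are joined by a path in }\{u+th>\ell\}\setminus\Lambda_r\big\}\in[-\infty,\infty].$$
The map $T$ is upper semicontinuous for locally uniform convergence, hence measurable, and it satisfies $T(u+th)=T(u)-t$. Choose $t\in\R$ which is not an atom of $T(f)$. Then $\P[T(f+th)=0]=0$, and so $\P[T(f)=0]=0$ by Lemma~\ref{lem:shift}.

If $x$ and $y$ lie in distinct components of $\{f>\ell\}\setminus\Lambda_r$, then $T(f)\geq0$ because $h>0$. Outside a null event we therefore have $T(f)>0$, and every $\varepsilon\in(0,T(f))$ works.
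\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

The \emph{number of ends} $e(C)$ of a connected open set $C$ is the supremum, over bounded sets $B$, of the number of unbounded components of $C\setminus B$. For a continuous function $u$, we set
$$\mathcal E(u)=\sup\{e(C):\ C\text{ is a component of }\{u>\ell\}\},$$
with $\sup\emptyset=0$. This quantity is invariant under translations. When \eqref{eq:finite} holds and $B\subset\Lambda_r$, every unbounded component of $C\setminus B$ contains an unbounded component of $C\setminus\Lambda_r$. It is then enough to consider $B=\Lambda_r$, $r\in\N$, in the definition of $e(C)$. In particular $\mathcal E(f)$ is a random variable, as it is almost surely determined by countably many connection events between rational points.

Theorem~\ref{thm:uniq} is a consequence of two propositions. The first shows that a second unbounded component can be used to gain an end. The second shows that the number of ends is bounded.

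\begin{proposition}\label{prop:glue}
Almost surely, the following holds. If $C\neq C'$ are components of $\{f>\ell\}$, with $e(C)=k<\infty$ and $C'$ unbounded, then $\mathcal E(f+nh^2)\geq k+1$ for some $n\in\N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shift}, property \eqref{eq:finite} holds almost surely for $f$ and for all the fields $f+nh^2$, $n\in\N$. Choose $r$ such that $C\setminus\Lambda_r$ has $k$ unbounded components $U_1,\dots,U_k$. By \eqref{eq:finite}, $C'\setminus\Lambda_r$ has an unbounded component $U_0$. We make three choices, in this order.
\begin{itemize}
\item By Lemma~\ref{lem:stable}, choose $\varepsilon>0$ such that $U_0,\dots,U_k$ lie in distinct components of $\{f+\varepsilon h>\ell\}\setminus\Lambda_r$.
\item Since $h>0$, choose $n$ such that $f+nh^2>\ell$ on a segment joining $C$ to $C'$. Then $C\cup C'$ lies in a single component $D$ of $\{f+nh^2>\ell\}$.
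\item Since $h$ tends to $0$, choose an integer $R\geq r$ such that $nh^2\leq\varepsilon h$ outside $\Lambda_R$.
\end{itemize}
Each $U_i$ is an unbounded subset of $D$, so by \eqref{eq:finite} it meets an unbounded component of $D\setminus\Lambda_R$. These $k+1$ components are distinct, because
$$D\setminus\Lambda_R\subset\{f+\varepsilon h>\ell\}\setminus\Lambda_r.$$
Hence $e(D)\geq k+1$.
\end{proof}

The next proposition is the counting argument of Burton \& Keane \cite{BK89}, in its familiar form with forests (see \cite[Chapter 7]{LP16}). It uses only stationarity and Lemma~\ref{lem:finite}.

\begin{proposition}\label{prop:ends}
Almost surely, $\mathcal E(f)\leq2$.
\end{proposition}

\begin{proof}
Call a vertex $v$ of a locally finite graph $\Gamma$ a \emph{trifurcation} if it is adjacent to at least three infinite components of $\Gamma-v$. Let $W$ be a finite set of vertices, and let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. Then
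\begin{equation}\label{eq:BK}
W\text{ contains at most }|\partial W|\text{ trifurcations.}
\end{equation}
Indeed, take a minimal subgraph which joins every two vertices of $\partial W$ that are joined in $\Gamma$. It is a finite forest whose leaves are in $\partial W$. If $v\in W$ is a trifurcation, then each infinite component of $\Gamma-v$ adjacent to $v$ meets $\partial W$, so $v$ has degree at least $3$ in this forest. A finite forest has no more such vertices than leaves, which proves \eqref{eq:BK}.

For $K\in\N$, tile $\R^d$ by the cubes $Q_z=2Kz+[-K,K]^d$, $z\in\Z^d$. Call the components of $\{f>\ell\}\cap Q_z$ the \emph{pieces} of $Q_z$. Let $\Gamma_K$ be the graph on all pieces in which two pieces are adjacent if they intersect. It is almost surely locally finite. Let $p_K$ be the probability that some piece of $Q_0$ is a trifurcation. We apply \eqref{eq:BK} to the pieces of the cubes with $\|z\|_\infty\leq L$ and take expectations. By stationarity,
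$$(2L+1)^d\,p_K\leq\big((2L+3)^d-(2L+1)^d\big)\,\E[N(Q_0)].$$
Letting $L\to\infty$ and using Lemma~\ref{lem:finite}, we get $p_K=0$ for every $K$.

It remains to see that a component $C$ with $e(C)\geq3$ yields such a trifurcation for some $K$. Choose $r$ such that $C\setminus\Lambda_r$ has three distinct unbounded components $U_1,U_2,U_3$. The finitely many components of $C\cap\overline{\Lambda_r}$ can be joined by paths in $C$, so for some $K>r$ they lie in a single piece $P$ of $Q_0$. The pieces contained in $C$ form a connected, locally finite graph. Removing $P$ splits it into finitely many components, all adjacent to $P$, which we call branches. The union of the pieces of a branch is a connected subset of $C\setminus\Lambda_r$. Each $U_i$ is unbounded, so it meets, and therefore contains, an infinite branch. Thus $P$ is a trifurcation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
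By ergodicity, $\mathcal E(f)$ is almost surely equal to a constant $k$, and $k$ is finite by Proposition~\ref{prop:ends}. By Lemma~\ref{lem:shift}, almost surely $\mathcal E(f+nh^2)=k$ for all $n\in\N$. If $\{f>\ell\}$ is non-empty, pick a component $C$ with $e(C)=k$. By Proposition~\ref{prop:glue}, every other component is bounded.

Finally, by Lemma~\ref{lem:finite} and the implicit function theorem, $\{f\geq\ell\}$ is almost surely a manifold with boundary, whose interior is $\{f>\ell\}$. Its components are therefore the closures of those of $\{f>\ell\}$, and at most one of them is unbounded.
\end{proof}

The corollary follows from the classical argument for the unicoherence of $\R^d$ by maps to the circle, which goes back to Borsuk and Eilenberg.

\begin{proof}[Proof of Corollary~\ref{cor:level}]
Since $-f$ has the same law as $f$, almost surely each of $\{f\geq\ell\}$ and $\{f\leq\ell\}$ has at most one unbounded component. Also, $\Sigma=\{f=\ell\}$ is almost surely a submanifold by Lemma~\ref{lem:finite}. Suppose that $a$ and $b$ belong to distinct unbounded components of $\Sigma$, and let $A$ be the component of $a$. The sets $A$ and $\Sigma\setminus A$ are closed, so the function
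$$v=\mathrm{dist}(\cdot,\Sigma\setminus A)-\mathrm{dist}(\cdot,A)$$
is positive on $A$ and negative on $\Sigma\setminus A$. Hence $v+i(f-\ell)$ never vanishes. As $\R^d$ is simply connected, this function has a continuous argument $\theta:\R^d\to\R$ with $\theta(a)=0$.

On $\{f\geq\ell\}$, the values of $\theta$ lie in $[0,\pi]+2\pi\Z$. Both $a$ and $b$ belong to the unique unbounded component of this set, so $\theta(b)\in[0,\pi]$. The same reasoning with $\{f\leq\ell\}$ gives $\theta(b)\in[-\pi,0]$. Thus $\theta(b)=0$, which contradicts $v(b)<0$.
\end{proof}

\begin{thebibliography}{DRRV23}

\bibitem[AW09]{AW09}
J.-M. Aza\"is and M. Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}.
Wiley, 2009.

\bibitem[BK89]{BK89}
R. M. Burton and M. Keane.
Density and uniqueness in percolation.
\emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem[DRRV23]{DRRV23}
H. Duminil-Copin, A. Rivera, P.-F. Rodriguez and H. Vanneuville.
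Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\geq3$.
\emph{Ann. Probab.} 51 (2023), 228--276.

\bibitem[Jan97]{Jan97}
S. Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

\bibitem[LP16]{LP16}
R. Lyons and Y. Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem[MRV23]{MRV23}
S. Muirhead, A. Rivera and H. Vanneuville.
The phase transition for planar Gaussian percolation models without FKG.
With an appendix by L. K\"ohler-Schindler.
\emph{Ann. Probab.} 51 (2023).

\bibitem[NS16]{NS16}
F. Nazarov and M. Sodin.
Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions.
\emph{J. Math. Phys. Anal. Geom.} 12 (2016), 205--278.

\bibitem[NS81]{NS81}
C. M. Newman and L. S. Schulman.
Infinite clusters in percolation models.
\emph{J. Stat. Phys.} 26 (1981), 613--628.

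\bibitem[PS26]{PS26}
C. Panagiotis and A. Stauffer.
Uniqueness of the infinite cluster for monotone percolation models without insertion tolerance.
arXiv:2603.29420, 2026.

\bibitem[Riv19]{Riv19}
A. Rivera.
Talagrand's inequality in planar Gaussian field percolation.
arXiv:1905.13317, 2019.

\bibitem[Sev22]{Sev22}
F. Severo.
Uniqueness of unbounded component for level sets of smooth Gaussian fields.
arXiv:2208.04340, 2022.

\end{thebibliography}

\end{document}
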